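\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip\par}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{A short proof of global weighted gradient estimates for quasilinear parabolic equations on Reifenberg flat domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Q.-H. Nguyen's weighted Lorentz estimate for the gradient of the solution to
$$u_t-\dv(A(x,t,\nabla u))=\dv(F)$$
in $\Omega\times(0,T)$, where $\Omega$ is Reifenberg flat and $A$ has small mean oscillation in $x$. All $\mathbf{A}_\infty$ weights and all Lorentz exponents are covered. One comparison problem serves both in the interior and at the boundary, and the only regularity theorem quoted is the local boundedness of subsolutions. The proof needs no higher integrability, no compactness argument and no regularity theory in a half-space.
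\end{abstract}

\section{Introduction and main results}
This note deals with the Cauchy--Dirichlet problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
u_t-\dv(A(x,t,\nabla u))=\dv(F)&\text{in }\Omega_T:=\Omega\times(0,T),\\
u=0&\text{on }(\partial\Omega\times(0,T))\cup(\Omega\times\{0\}),
\end{array}\right.
\end{equation}
where $\Omega\subset\R^N$, $N\ge2$, is bounded and open and $F\in L^2(\Omega_T,\R^N)$. The Carath\'eodory map $A:\R^{N+1}\times\R^N\to\R^N$ satisfies $A(x,t,0)=0$ and
\begin{equation}\label{str}
|A(x,t,\zeta)-A(x,t,\xi)|\le\Lambda_1|\zeta-\xi|,\qquad
\langle A(x,t,\zeta)-A(x,t,\xi),\zeta-\xi\rangle\ge\Lambda_2|\zeta-\xi|^2
\end{equation}
for all $\zeta,\xi$ and a.e. $(x,t)$, with $\Lambda_1\ge\Lambda_2>0$. These conditions follow from the hypotheses of \cite{Ng}, where the first inequality appears as $|A_\zeta|\le\Lambda_1$. Solutions are meant in the weak sense.

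We put $n=N+2$, $T_0=\operatorname{diam}(\Omega)+T^{1/2}$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. All our cylinders are centered: for $z=(x,t)$,
$$Q_\rho(z)=B_\rho(x)\times(t-\rho^2/2,t+\rho^2/2).$$
They are the balls of the metric $\max\{|x-x'|,\sqrt{2|t-t'|}\}$, and $|Q_\rho|=|B_1|\rho^n$.

The domain $\Omega$ is called $(\delta,R_0)$-Reifenberg flat if to each $x_0\in\partial\Omega$ and $r\in(0,R_0]$ corresponds a unit vector $e$ with
\begin{equation}\label{reif}
B_r(x_0)\cap\{(x-x_0)\cdot e>\delta r\}\subset B_r(x_0)\cap\Omega\subset\{(x-x_0)\cdot e>-\delta r\}.
\end{equation}
For a ball $B\subset\R^N$ let $\overline A_B(t,\zeta)=\fint_BA(x,t,\zeta)\,dx$. The oscillation of $A$ in $x$ is measured by
$$\Theta(A,B)(x,t)=\sup_{\zeta\ne0}\frac{|A(x,t,\zeta)-\overline A_B(t,\zeta)|}{|\zeta|},\qquad
[A]^{R_0}_p=\sup_{(y,\tau),\ r\le R_0}\Big(\fint_{Q_r(y,\tau)}\Theta(A,B_r(y))^p\Big)^{1/p}.$$

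A positive $w\in L^1_{\rm loc}(\R^{N+1})$ belongs to $\mathbf A_\infty$, with constants $[w]_{\mathbf A_\infty}=(C_w,\nu)$, if
\begin{equation}\label{ainf}
w(E)\le C_w(|E|/|Q|)^\nu\,w(Q)
\end{equation}
for every cylinder $Q$ and every measurable $E\subset Q$; here $w(E)=\int_Ew$. The weighted Lorentz quasinorm is
$$\|g\|_{L^{q,s}_w(\Omega_T)}=q^{1/s}\,\big\|\lambda\,w(\{|g|>\lambda\}\cap\Omega_T)^{1/q}\big\|_{L^s((0,\infty),\,d\lambda/\lambda)}.$$
Finally $\M g(z)=\sup_{\rho>0}\fint_{Q_\rho(z)}|g|$, where a function given on $\Omega_T$ is extended by zero.

\begin{theorem}\label{main}
For each $F\in L^2(\Omega_T,\R^N)$, problem \eqref{eq} has exactly one weak solution $u\in L^2(0,T;H^1_0(\Omega))$. Given $w\in\mathbf A_\infty$ and $0<q<\infty$, there is $\delta=\delta(N,\Lambda_1,\Lambda_2,q,[w]_{\mathbf A_\infty})\in(0,1)$ with the following property. If, for some $R_0>0$, $\Omega$ is $(\delta,R_0)$-Reifenberg flat and $[A]_1^{R_0}\le\delta$, then for all $0<s\le\infty$
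\begin{equation}\label{est}
\|\M(|\nabla u|^2)\|_{L^{q,s}_w(\Omega_T)}\le C\,\|\M(|F|^2)\|_{L^{q,s}_w(\Omega_T)},
\end{equation}
where $C=C(N,\Lambda_1,\Lambda_2,q,s,[w]_{\mathbf A_\infty},T_0/R_0)$.
\end{theorem}

This is Theorem 1.1 of Nguyen \cite{Ng}, with $\delta$ independent of $s$. The hypothesis there is $[A]^{R_0}_{s_0}\le\delta$ for a certain $s_0>2$, and it implies ours by H\"older's inequality. The elliptic version is due to Mengesha and Phuc \cite{MP}, and earlier unweighted parabolic estimates to Byun and Wang \cite{BW1,BW2}.

Like these works, we follow the scheme of Caffarelli and Peral \cite{CP}. Its main step is to show that on each small cylinder $\nabla u$ is close in $L^2$ to a bounded field. In \cite{Ng} this takes two successive comparison problems in the interior and three at the boundary. It also takes Gehring-type higher integrability in both situations, a gradient bound at a flat boundary, and an approximation lemma leading from the rough boundary to the flat one; several of these are imported from \cite{Ng2}. Higher integrability also underlies the treatment of equations with $p$-growth in \cite{Bo,BD}. For linear problems, Dong and Kim \cite{DK} and Zhuge \cite{Zh1} avoid the compactness argument of Byun and Wang, but still rely on boundary regularity in a half-space or in a convex domain.

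We compare $u$ only once, with the solution $v$ of the averaged equation in the rough domain itself. Two observations make this sufficient.
\begin{description}
\item[a.] Both $A$ and its average are monotone, so the error made in averaging is controlled by $\Theta\min\{|\nabla u|,|\nabla v|\}$. Near the edge of the cylinder, where we have no pointwise bound for $\nabla v$, we use $\nabla u$, whose energy there is small for a well chosen radius. Elsewhere we use $\nabla v$. This replaces higher integrability.
\item[b.] A quadratic polynomial is a barrier for $v$. It follows that $\nabla v$ is bounded outside a boundary layer of width $\delta$ and has energy $O(\delta)$ in the layer. This replaces the flat problem and the approximation lemma, and uses that the equation is scalar.
\end{description}

The remaining devices are known. Choosing a shell of small energy is De Giorgi's slicing argument \cite{DG}. Barriers are the classical tool for boundary gradient bounds, see \cite{Li}. Lemma \ref{lip} is a large-scale Lipschitz estimate, of the kind proved by other methods for linear problems by Kenig and Prange \cite{KP}, Zhuge \cite{Zh2}, and Yu and Zhang \cite{YZ}. Section 3 is the usual good-$\lambda$ argument \cite{CF,CP}, together with an exponentially weighted energy estimate in the manner of Aronson \cite{Ar}.

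\section{Interior and boundary estimates}
From now on $C$ denotes constants depending only on $N,\Lambda_1,\Lambda_2$. We assume that $\Omega$ is $(\delta,R_0)$-Reifenberg flat and $[A]^{R_0}_1\le\delta$, with $0<\delta\le1/4$. By \eqref{reif}, for $x_0\in\partial\Omega$ and $r\le R_0$,
\begin{equation}\label{cork}
\text{each of }B_r(x_0)\cap\Omega\text{ and }B_r(x_0)\setminus\Omega\text{ contains a ball of radius }r/4.
\end{equation}
We shall normalize by translations, by parabolic dilations (which rescale $R_0$ and $T$), and by dividing the solution and $F$ by a constant $m>0$ (which replaces $A(x,t,\zeta)$ by $A(x,t,m\zeta)/m$). None of these changes $\Lambda_1,\Lambda_2$ or $\delta$.

We quote two classical facts on parabolic equations. The first is the existence theorem for monotone operators \cite[Chapter 2]{Lions}.

\begin{proposition}\label{exist}
Let $D\subset\R^N$ be bounded and open and let $I=(t_1,t_2)$ be bounded. Let $b$ be a Carath\'eodory map satisfying \eqref{str}, with $b(\cdot,\cdot,0)\in L^2(D\times I)$. There is a unique $h\in L^2(I;H^1_0(D))\cap C(\overline I;L^2(D))$ with $h_t=\dv b(x,t,\nabla h)$ and $h(t_1)=0$.
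\end{proposition}

The second combines Caccioppoli's inequality with the local boundedness of subsolutions; see \cite{Mo} or \cite[Chapter VI]{Li}.

\begin{proposition}\label{moser}
Let $Q_\rho=B\times I$ and $0\le h\in L^2(I;H^1(B))\cap C(I;L^2_{\rm loc}(B))$. Suppose that $h_t\le\dv G$ in $\mathcal D'(Q_\rho)$, where $|G|\le\Lambda_1|\nabla h|$ and $G\cdot\nabla h\ge\Lambda_2|\nabla h|^2$. Then
\begin{equation}\label{mos}
\|h\|^2_{L^\infty(Q_{\rho/2})}+\rho^2\fint_{Q_{\rho/2}}|\nabla h|^2\le C\fint_{Q_\rho}h^2 .
\end{equation}
\end{proposition}

A weak solution of \eqref{eq} in $L^2(0,T;H^1_0(\Omega))$ has $u_t\in L^2(0,T;H^{-1}(\Omega))$, hence lies in $C([0,T];L^2(\Omega))$. So Proposition \ref{exist} with $b=A+F$ gives the first assertion of Theorem \ref{main}. It also lets us continue $u$ as a solution for all $t>T$, with $F=0$ there. We set $u=0$ for $t\le0$ and for $x\notin\Omega$. \emph{Henceforth $u$ is this extension}, which solves the equation in $\Omega\times\R$. This can only increase the left side of \eqref{est}.

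\subsection{Interior estimates}
Let $a=a(t,\zeta)$ be independent of $x$ and satisfy \eqref{str} and $a(t,0)=0$. We call $v\in L^2(I;H^1(B))$ an \emph{$a$-solution} in a cylinder $B\times I$ if
$$v_t=\dv a(t,\nabla v)\quad\text{in }(\Omega\cap B)\times I,$$
$v=0$ for $x\notin\Omega$, and $\phi v\in L^2(I;H^1_0(\Omega\cap B))$ for all $\phi\in C_c^\infty(B)$. This property passes to smaller cylinders. The equation gives $(\phi v)_t\in L^2(I;H^{-1}(\Omega\cap B))$, so $v\in C(I;L^2_{\rm loc}(B))$ and the usual chain rule in time is available.

\begin{lemma}\label{diff}
If $v_1,v_2$ are $a$-solutions in $Q_\rho$, then \eqref{mos} holds for $h=|v_1-v_2|$. In particular it holds for $h=|v_1|$.
\end{lemma}
\begin{proof}
Let $V=v_1-v_2$, $H=a(t,\nabla v_1)-a(t,\nabla v_2)$ and $0\le\varphi\in C_c^\infty(Q_\rho)$. Test $V_t=\dv H$ with $\varphi V/\sqrt{V^2+\epsilon^2}$, which vanishes on $\partial\Omega$. Discard the term containing $H\cdot\nabla V\ge0$ and let $\epsilon\to0$. This gives $|V|_t\le\dv(\operatorname{sgn}(V)H)$ in all of $Q_\rho$, and Proposition \ref{moser} applies by \eqref{str}.
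\end{proof}

\begin{lemma}\label{int}
If $v$ is an $a$-solution in $Q_\rho=B\times I$ and $B\cap\partial\Omega=\emptyset$, then
$$\|\nabla v\|^2_{L^\infty(Q_{\rho/2})}\le C\fint_{Q_\rho}|\nabla v|^2.$$
\end{lemma}
\begin{proof}
We may assume $B\subset\Omega$, as otherwise $v=0$. For small $\tau>0$, the translate $v(x+\tau e_i,t)$ is an $a$-solution in $Q_{\rho-\tau}$. Apply Lemma \ref{diff} to it and $v$, divide by $\tau^2$ and let $\tau\to0$.
\end{proof}

\subsection{Boundary estimates}
Down to the relative scale $\delta$, an $a$-solution grows at most linearly away from the boundary.

\begin{lemma}\label{bar}
Let $z_0\in\partial\Omega\times\R$, $\rho\le R_0$, and let $v$ be a bounded $a$-solution in $Q_\rho(z_0)$. Then
$$\|v\|_{L^\infty(Q_r(z_0))}\le C\,\frac r\rho\,\|v\|_{L^\infty(Q_\rho(z_0))}\qquad\text{for }\delta\rho\le r\le\rho.$$
\end{lemma}
\begin{proof}
Normalize so that $z_0=0$, $\rho=1$ and $\|v\|_{L^\infty(Q_1)}=1$. With $e$ from \eqref{reif}, the function $y=x\cdot e+\delta$ takes values in $(0,2)$ on $\Omega\cap B_1$. On $P=Q_1\cap(\Omega\times\R)$ define
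$$\psi=4|x|^2+64t^2+Ky(2-y),\qquad K=(32+4N\Lambda_1)/\Lambda_2>4.$$
Then $\psi\ge0$ in $P$, and $\psi\ge1$ in $P\setminus Q_{1/2}$. The map $x\mapsto\nabla\psi$ is affine, with invertible matrix $8\,\mathrm{Id}-2Ke\otimes e$. So the chain rule applies a.e. to the Lipschitz map $a(t,\cdot)$, and by \eqref{str}
$$\psi_t-\dv a(t,\nabla\psi)=128t-8\operatorname{tr}a_\zeta+2K\langle a_\zeta e,e\rangle\ge-64-8N\Lambda_1+2K\Lambda_2=0 .$$
The function $h=(v-\psi)_+$ on $P$ is at most $|v|$ and vanishes outside $Q_{1/2}$. It is therefore an admissible test function for $(v-\psi)_t\le\dv(a(t,\nabla v)-a(t,\nabla\psi))$, and we obtain $\Lambda_2\int_P|\nabla h|^2\le0$. Thus $v\le\psi$ in $P$. The same argument with $-a(t,-\zeta)$ gives $-v\le\psi$. Finally, $\psi\le C(r+\delta)\le Cr$ in $P\cap Q_r$.
\end{proof}

The next lemma joins the interior and boundary bounds, so that the two cases need not be separated again.

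\begin{lemma}\label{lip}
Let $z=(x,t)\in\R^{N+1}$, $0<r\le\rho\le R_0$, and let $v$ be an $a$-solution in $Q_\rho(z)$. If $r+d(x)\ge\delta\rho$, then
$$\fint_{Q_r(z)}|\nabla v|^2\le C\fint_{Q_\rho(z)}|\nabla v|^2 .$$
\end{lemma}
\begin{proof}
Put $\sigma=\min\{r+d(x),\rho\}$. We have $\fint_{Q_r(z)}|\nabla v|^2\le C\fint_{Q_\sigma(z)}|\nabla v|^2$. This is trivial if $r\ge\sigma/4$. If $r<\sigma/4$, then $d(x)>\sigma/2$ and it follows from Lemma \ref{int} in $Q_{\sigma/2}(z)$.

If $\sigma\ge\rho/16$ we are done. Otherwise $\delta\rho\le\sigma<\rho/16$ and $d(x)<\sigma$. Let $z_0=(x_0,t)$, where $x_0\in\partial\Omega$ is nearest to $x$. Then $Q_\sigma(z)\subset Q_{2\sigma}(z_0)$ and $Q_{\rho/2}(z_0)\subset Q_\rho(z)$. With cylinders centered at $z_0$,
$$\fint_{Q_{2\sigma}}|\nabla v|^2\le\frac C{\sigma^2}\|v\|^2_{L^\infty(Q_{4\sigma})}\le\frac C{\rho^2}\|v\|^2_{L^\infty(Q_{\rho/4})}\le\frac C{\rho^2}\fint_{Q_{\rho/2}}v^2\le C\fint_{Q_{\rho/2}}|\nabla v|^2 .$$
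The first and third inequalities are Lemma \ref{diff}, and the second is Lemma \ref{bar}. The last is Poincar\'e's inequality on each time slice, where $v$ vanishes on a ball of radius $\rho/8$ by \eqref{cork}.
\end{proof}

\subsection{The comparison estimate}
We now return to $u$. Let $\kappa=1/(n+1)$.

\begin{theorem}\label{comp}
There is $C_0=C_0(N,\Lambda_1,\Lambda_2)$ such that, whenever $z\in\R^{N+1}$, $0<r\le R_0/8$, $\lambda>0$ and $\fint_{Q_{3r}(z)}(|\nabla u|^2+|F|^2)\le\lambda$,
$$\fint_{Q_r(z)}\big(|\nabla u|^2-C_0\lambda\big)_+\le C\delta^\kappa\lambda+C\fint_{Q_{3r}(z)}|F|^2 .$$
\end{theorem}
\begin{proof}
Normalize so that $z=0$ and $r=\lambda=1$; then $R_0\ge8$. We may assume that $B_1$ meets $\Omega$. Let $a=\overline A_{B_3}$, which satisfies \eqref{str}, and $\Theta=\Theta(A,B_3)$. Since $\Theta\le2\Lambda_1$, we have $\int_{Q_3}\Theta^2\le C\delta$.

Let $\eta=1/\lfloor\delta^{-\kappa}\rfloor$. Then
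$$2\delta\le\delta^\kappa\le\eta\le\min\{1,2\delta^\kappa\},\qquad \eta^{-n}\delta\le\eta.$$
The set $Q_3\setminus Q_2$ splits into $1/\eta$ shells $Q_R\setminus Q_{R-\eta}$, so for some $R\in[2+\eta,3]$
\begin{equation}\label{shell}
\int_{Q_R\setminus Q_{R-\eta}}|\nabla u|^2\le C\eta .
\end{equation}

\textbf{Step 1. The comparison function.} Let $h$ be given by Proposition \ref{exist} in $Q_R\cap(\Omega\times\R)$ with
$$b(x,t,\zeta)=a(t,\nabla u+\zeta)-A(x,t,\nabla u)-F,$$
and extend it by zero. Then $v=u+h$ is an $a$-solution in $Q_R$. Testing the equation for $h$ with $h$ gives
$$\int_{Q_R}\langle a(t,\nabla v)-A(x,t,\nabla u),\nabla h\rangle\le\int_{Q_R}F\cdot\nabla h .$$
In the integrand on the left we may add and subtract either $a(t,\nabla u)$ or $A(x,t,\nabla v)$, and use the monotonicity of $a$ or of $A$ accordingly. Making the better choice at each point, we get
$$\langle a(t,\nabla v)-A(x,t,\nabla u),\nabla h\rangle\ge\Lambda_2|\nabla h|^2-\Theta\min\{|\nabla u|,|\nabla v|\}\,|\nabla h| .$$
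Consequently
\begin{equation}\label{min}
\int_{Q_R}|\nabla h|^2\le C\int_{Q_R}|F|^2+C\int_{Q_R}\Theta^2\min\{|\nabla u|^2,|\nabla v|^2\}.
\end{equation}
In particular $\int_{Q_R}|\nabla v|^2\le C$.

\textbf{Step 2. Bounds for $\nabla v$.} Let $S=Q_{R-\eta}\cap\{d(x)<\delta\}$. At Lebesgue points outside $S$, apply Lemma \ref{lip} with $r\to0$, first for $\rho=\eta$ and then for $\rho=1$. For a suitable $C_0$ this yields
\begin{equation}\label{sup}
|\nabla v|^2\le C\eta^{-n}\ \text{ a.e. in }Q_{R-\eta}\setminus S,\qquad |\nabla v|^2\le C_0/2\ \text{ a.e. in }Q_1\setminus S .
\end{equation}
Next let $S'=Q_{R-\eta/2}\cap\{d(x)<2\delta\}$. The set $\partial\Omega\cap B_4$ lies within $8\delta$ of a hyperplane, by \eqref{reif} with radius $8$ at any one of its points. Hence $|S'|\le C\delta$. Moreover $Q_\delta(z')\subset S'$ for every $z'\in S$. By Fubini's theorem and Lemma \ref{lip} with $r=\delta$ and $\rho=\eta/2$,
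\begin{equation}\label{layer}
\int_S|\nabla v|^2\le\int_{S'}\Big(\fint_{Q_\delta(z')}|\nabla v|^2\Big)dz'\le C\eta^{-n}\delta\le C\eta .
\end{equation}

\textbf{Step 3. Conclusion.} Split the last integral in \eqref{min} over the shell, the layer $S$ and the rest of $Q_R$. By \eqref{shell}, \eqref{layer} and \eqref{sup}, it is at most
$$C\int_{Q_R\setminus Q_{R-\eta}}|\nabla u|^2+C\int_S|\nabla v|^2+C\eta^{-n}\int_{Q_3}\Theta^2\le C\eta .$$
By \eqref{sup} again, $|\nabla u|^2\le C_0+2|\nabla v|^2\chi_S+2|\nabla h|^2$ a.e. in $Q_1$. Therefore
$$\int_{Q_1}(|\nabla u|^2-C_0)_+\le C\eta+C\int_{Q_3}|F|^2,$$
which is the claim since $\eta\le2\delta^\kappa$.
\end{proof}

\section{Global gradient bounds}
Write $f=|\nabla u|^2$ and $g=|F|^2$, and fix $w\in\mathbf A_\infty$. Constants denoted by $C'$ depend only on $N,\Lambda_1,\Lambda_2$ and $[w]_{\mathbf A_\infty}$. Theorem \ref{main} will follow from a good-$\lambda$ inequality.

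\begin{theorem}\label{good}
There are $\Lambda=\Lambda(N,\Lambda_1,\Lambda_2)>1$ and $\gamma=\gamma(N,\Lambda_1,\Lambda_2,\delta,T_0/R_0)>0$ such that for all $\lambda>0$
$$w(\{\M f>\Lambda\lambda,\ \M g\le\gamma\lambda\}\cap\Omega_T)\le C'\delta^{\kappa\nu}\,w(\{\M f>\lambda\}\cap\Omega_T).$$
\end{theorem}

Theorem \ref{comp} will handle small cylinders. Large ones are handled by an energy estimate.

\begin{lemma}\label{large}
For $z_0=(x_0,t_0)\in\Omega_T$ and $\rho>0$,
$$\fint_{Q_\rho(z_0)}f\le C\max\{1,\sqrt T/\rho\}^n\,\M g(z_0).$$
\end{lemma}
\begin{proof}
Enlarging the cylinder and rescaling, we may assume $\sqrt T\le\rho=1$. Let $\phi=e^{-|x-x_0|-Lt}$ and test the equation with $u\phi$ on $\Omega\times(0,2)$:
$$\int_0^2\!\!\int_\Omega\Big(\frac L2u^2+\Lambda_2|\nabla u|^2\Big)\phi\le\int_0^2\!\!\int_\Omega\big(\Lambda_1|u||\nabla u|+|F||\nabla u|+|F||u|\big)\phi .$$
For $L=L(\Lambda_1,\Lambda_2)$ large, Young's inequality gives $\int_0^2\int_\Omega f\phi\le C\int_{\Omega_T}g\phi$. Hence
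$$\int_{Q_1(z_0)}f\le C\int_{\Omega_T}g\,e^{-|x-x_0|}\le C\sum_{j\ge0}e^{-j}\int_{Q_{j+2}(z_0)}g\le C\,\M g(z_0),$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{good}]
Take $\Lambda=4^n+2^{n+1}C_0$. Let $E$ and $U$ be the sets on the left and on the right of the inequality. Then $E\subset U$ and $U$ is open. Put $r_0=\min\{R_0/80,\sqrt T\}$, so that $\sqrt T/r_0\le1+80T_0/R_0$. By Lemma \ref{large} we can fix $\gamma\le\delta^\kappa$, with the stated dependence, such that $\fint_{Q_\rho(z)}f\le\lambda$ for all $z\in E$ and $\rho\ge r_0$.

For $z\in E$ let $r(z)$ be the largest $r\in(0,r_0]$ with $Q_r(z)\cap\Omega_T\subset U$. Then
\begin{equation}\label{stop}
\fint_{Q_\rho(z)}f\le2^n\lambda\qquad\text{for all }\rho>r(z).
\end{equation}
For $\rho\ge r_0$ this is the choice of $\gamma$. For $r(z)<\rho<r_0$ there is $z'\in Q_\rho(z)$ with $\M f(z')\le\lambda$, and $Q_\rho(z)\subset Q_{2\rho}(z')$.

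Vitali's lemma gives countably many $z_i\in E$ such that, with $r_i=r(z_i)$, the cylinders $Q_{r_i}(z_i)$ are disjoint and the cylinders $Q_{5r_i}(z_i)$ cover $E$. Set
$$f_i=(f-2^{n+1}C_0\lambda)_+\,\chi_{Q_{10r_i}(z_i)}.$$
By \eqref{stop} and $\M g(z_i)\le\delta^\kappa\lambda$, Theorem \ref{comp} applies at $z_i$ with radius $10r_i$ and level $2^{n+1}\lambda$. It gives $\int f_i\le C\delta^\kappa\lambda r_i^n$.

Let $z\in Q_{5r_i}(z_i)$. The cylinder $Q_\rho(z)$ lies in $Q_{10r_i}(z_i)$ if $\rho\le5r_i$, and in $Q_{2\rho}(z_i)$ otherwise. So by \eqref{stop},
$$\M f(z)\le\max\{\M f_i(z)+2^{n+1}C_0\lambda,\ 4^n\lambda\}.$$
Thus $E\cap Q_{5r_i}(z_i)\subset\{\M f_i>\lambda\}$. This set has measure at most $C\delta^\kappa r_i^n$, because $\M$ is of weak type $(1,1)$. By \eqref{ainf},
\begin{equation}\label{small}
w(E\cap Q_{5r_i}(z_i))\le C'\delta^{\kappa\nu}\,w(Q_{5r_i}(z_i)).
\end{equation}

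Next, $Q_{r_i}(z_i)\cap\Omega_T$ contains a cylinder of radius $r_i/8$. In the time variable this holds because $r_i^2\le T$. In the space variable, write $z_i=(x_i,t_i)$. Either $B_{r_i/2}(x_i)\subset\Omega$, or \eqref{cork} applies with radius $r_i/2$ at a point of $\partial\Omega\cap B_{r_i/2}(x_i)$. Also $w$ is doubling, since \eqref{ainf} gives $w(Q_\rho\setminus Q_{\theta\rho})\le w(Q_\rho)/2$ for some $\theta=\theta(N,C_w,\nu)<1$. Therefore
$$w(Q_{5r_i}(z_i))\le C'w(Q_{r_i}(z_i)\cap\Omega_T).$$
The sets on the right are disjoint subsets of $U$, so summing \eqref{small} over $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness were shown in Section 2. With the constants of Theorem \ref{good}, fix $\delta\le1/4$ such that $\Lambda(2C'\delta^{\kappa\nu})^{1/q}\le1/2$. Put
$$\Phi(\lambda)=\lambda\,w(\{\M f>\lambda\}\cap\Omega_T)^{1/q},\qquad\Psi(\lambda)=\lambda\,w(\{\M g>\lambda\}\cap\Omega_T)^{1/q}.$$
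Since a sum of two terms is at most twice the larger one, Theorem \ref{good} gives
$$\Phi(\Lambda\lambda)\le\max\{\tfrac12\Phi(\lambda),\ C_1\Psi(\gamma\lambda)\},\qquad C_1=2^{1/q}\Lambda/\gamma .$$
Let $s<\infty$. For $k>0$ the integral $J_k=\int_0^k\Phi^s\,d\lambda/\lambda$ is finite, because $\Phi(\lambda)\le\lambda\,w(\Omega_T)^{1/q}$. Moreover
$$J_k\le J_{\Lambda k}\le2^{-s}J_k+C_1^s\int_0^\infty\Psi^s\,\frac{d\lambda}\lambda .$$
Absorbing $2^{-s}J_k$ and letting $k\to\infty$ proves \eqref{est}. For $s=\infty$ take $J_k=\sup_{(0,k)}\Phi$, which is finite and satisfies $J_k\le\frac12J_k+C_1\sup\Psi$.
\end{proof}

\begin{remark}\rm
The constant in \eqref{est} must stay bounded when $T\ll R_0^2$. This is why we require $r_0\le\sqrt T$ and use Lemma \ref{large} rather than the global energy inequality. The covering lemma \cite[Lemma 3.2]{Ng} also needs a restriction of the form $r^2\le CT$, as one sees by taking both sets in it equal to $\Omega_T$ and letting $T\to0$.
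\end{remark}

\end{document}
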